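# A short proof of the Holtz–Nazarov–Peres theorem on simulating coins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holtz, Nazarov and Peres proved that, for non-integer $\alpha>0$, a function $f:[0,1]\to(0,1)$ lies in $C^\alpha[0,1]$ if and only if an $f(p)$-coin can be simulated from a $p$-coin and a fair coin at the rate $\max\{\sqrt{p(1-p)/n},1/n\}^\alpha$. We give a short, self-contained proof. The Lorentz operators and the iterative construction of the original proof are replaced by one positivity criterion for polynomials, proved by inverting a convolution on the circle. The argument also proves the conjecture of Holtz, Nazarov and Peres for integer $\alpha$.

## 1. Introduction

### The theorem

In each round we toss a coin with unknown heads probability $p\in[0,1]$ and a fair coin. A *simulation* of $f$ is a rule, not depending on $p$, that stops after an almost surely finite number $N$ of rounds and outputs a bit $Y$ with $\mathbb P_p(Y=1)=f(p)$ for every $p$. Put
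$$
\Delta_n(x)=\max\Big\{\sqrt{\tfrac{x(1-x)}n},\ \tfrac1n\Big\},
\qquad
\mathcal B_n^+=\Big\{\sum_{k=0}^n c_k\,x^k(1-x)^{n-k}:\ c_k\ge0\Big\}.
$$
Multiplying by $x+(1-x)$ shows that $\mathcal B_n^+\subset\mathcal B_{n+1}^+$.

Throughout, $r$ is the largest integer strictly less than $\alpha$. For non-integer $\alpha$, the class $C^\alpha[0,1]$ consists of the $r$ times differentiable functions whose $r$th derivative is Hölder continuous of order $\alpha-r$.

**Theorem 1** (Holtz, Nazarov and Peres [5, Theorem 8]). *Let $\alpha>0$ be a non-integer and let $f:[0,1]\to(0,1)$. The following are equivalent. In each statement, $C$ is some constant and the conditions are required for all $n\ge1$ and on all of $[0,1]$.*

**(a)** *$f\in C^\alpha[0,1]$.*

**(b)** *$f$ has a simulation with $\mathbb P_p(N>n)\le C\Delta_n(p)^\alpha$.*

**(c)** *There are polynomials $g_n,h_n$, with $g_0=0$ and $h_0=1$, such that*
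$$
g_n-g_{n-1},\quad h_{n-1}-h_n,\quad h_n-g_n\ \in\ \mathcal B_n^+, \tag{1}
$$
$$
g_n\le f\le h_n,\qquad h_n-g_n\le C\Delta_n^\alpha. \tag{2}
$$

**(d)** *$f=\sum_{n\ge1}F_n$, where $F_n\in\mathcal B_n^+$ and $\sum_{k>n}F_k\le C\Delta_n^\alpha$.*

*In (c), the coefficients of $g_n$ and $h_n$ in the basis $x^k(1-x)^{n-k}$ can be taken to be integer multiples of $2^{-n}$.*

With this last refinement, (c) is the precise formulation in [5]: conditions (i), (ii′), (iii), (iv) there, together with the rate.

### Previous work

Keane and O'Brien [6] determined which functions can be simulated. Nacu and Peres [8] translated simulation into polynomial approximation and related exponential tails to analyticity. Lorentz [7] approximated positive $C^\alpha$ functions by elements of $\mathcal B_n^+$ with error $O(\Delta_n^\alpha)$, but without the consistency condition (1).

To my knowledge, the only existing proof of Theorem 1 is the one in [5]. Its hard direction, (a)⇒(c), uses recursively defined Lorentz operators, eleven lemmas and a corollary, and a five-step iterative construction. Its converse quotes an inequality from [7]. For integer $\alpha$, it is shown in [5, Theorem 13] that (b) implies a Zygmund condition, and the reverse implication is conjectured in [5, Section 7].

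Recently Taylor [11] proved that a *uniform* tail bound $O(n^{-q})$ is attainable exactly when $f$ can be approximated uniformly by polynomials of degree $m$ with error $O(m^{-2q})$. (Her result covers dice as well, and does not count fair tosses.) Her Lemma 3.1 inverts the Bernstein operator on polynomials of degree $O(\sqrt n)$ by a Neumann series, using estimates of Ditzian and Zhou. This does not give Theorem 1: for $f\in C^\alpha$ it yields the tail $n^{-\alpha/2}$, whereas (b) requires $n^{-\alpha}$ near the endpoints.

### What is new

The function $\Delta_{m^2}^\alpha$ is the classical error bound for approximating a $C^\alpha$ function by *ordinary* polynomials of degree $m$. Our new ingredient, Lemma 2, says:

> A polynomial of degree at most $m$ whose values are comparable to $\Delta_{m^2}^\alpha$ lies in $\mathcal B_n^+$ for some $n=O(m^2)$.

So it is enough to approximate $f$ from each side by ordinary polynomials, with error *comparable* to $\Delta_{m^2}^\alpha$. Along a geometric sequence of degrees, all three conditions in (1) then hold automatically. There is no iterative correction, no simultaneous approximation of derivatives, and no binomial or hypergeometric moment estimate.

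The proof has three short lemmas, all proved here, and quotes no result from approximation theory. Section 6, which is not needed for Theorem 1, proves the conjecture for integer $\alpha$.

Several ingredients are known.

- Section 2 is the argument of [8, Proposition 3], with a fair coin added.
- Proving positivity by inverting a kernel on polynomials of low degree goes back to Reznick [9]; see also [4]. Lemma 2 is a weighted counterpart of Taylor's lemma, with a different operator. Identity (7) is the known link between de la Vallée Poussin means and Bernstein–Durrmeyer operators [1].
- Lemma 3 is Timan's theorem, and (8) is an inequality of Dzyadyk type; see [2, Chapter 8].
- Lemma 4 is Lorentz's inequality [7]. Estimating such polynomials at complex points is a known device; compare [3] and [8]. The summation that follows it is Bernstein's classical argument, as in [5].

**Notation.** We write $u\lesssim v$ if $u\le Cv$ with $C$ depending only on $\alpha$ and $f$, and $u\asymp v$ if $u\lesssim v\lesssim u$. The space of real polynomials of degree at most $m$ is $\Pi_m$. We often use
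$$
\lambda^{-1}\Delta_n\le\Delta_{\lambda n}\le\lambda^{-1/2}\Delta_n\qquad(\lambda\ge1). \tag{3}
$$

The implication (c)⇒(d) is immediate, with $F_n=g_n-g_{n-1}$. We prove (b)⇔(c), (a)⇒(c) and (d)⇒(a).

## 2. Coins and polynomials: (b)⇔(c)

Call an outcome of the first $n$ rounds an *$(n,k)$-history* if the $p$-coin shows $k$ heads. There are $2^n\binom nk$ such histories, each of probability $2^{-n}p^k(1-p)^{n-k}$. Hence the probability of any event determined by $n$ rounds lies in $\mathcal B_n^+$ and has coefficients in $2^{-n}\mathbb Z$. So (b) implies (c), including the refinement, with
$$
g_n(p)=\mathbb P_p(N\le n,\,Y=1),\qquad h_n(p)=1-\mathbb P_p(N\le n,\,Y=0).
$$

Conversely, assume (c). Let $a_{n,k}$ and $a'_{n,k}$ be the coefficients of $g_n$ and $1-h_n$ in the basis $x^k(1-x)^{n-k}$, taken to be zero for $k\notin[0,n]$. Then (1) says that
$$
a_{n,k}\ge a_{n-1,k}+a_{n-1,k-1},\qquad a'_{n,k}\ge a'_{n-1,k}+a'_{n-1,k-1},\qquad a_{n,k}+a'_{n,k}\le\tbinom nk .
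$$
By induction on $n$, give the label $1$ to exactly $\lfloor2^na_{n,k}\rfloor$ of the $(n,k)$-histories and the label $0$ to exactly $\lfloor2^na'_{n,k}\rfloor$ others, so that extensions of a labelled history inherit its label. The third inequality shows that there are enough histories. The number of inherited labels $1$ is
$$
2\lfloor2^{n-1}a_{n-1,k}\rfloor+2\lfloor2^{n-1}a_{n-1,k-1}\rfloor\le\lfloor2^na_{n,k}\rfloor,
$$
and likewise for $0$, so the labelling is possible.

Stop at the first labelled history and output its label. For each label, rounding loses probability at most $2^{-n}\sum_kp^k(1-p)^{n-k}\le2^{-n}$. Therefore
$$
\mathbb P_p(N>n)\le h_n(p)-g_n(p)+2^{1-n}\lesssim\Delta_n(p)^\alpha
$$
and $\mathbb P_p(Y=1)=\lim g_n(p)=f(p)$. ∎

## 3. A positivity criterion

Substitute
$$
x=x(\theta)=\sin^2(\theta/2)=(1-\cos\theta)/2 .
$$
This identifies functions on $[0,1]$ with even $2\pi$-periodic functions of $\theta$, and $\Pi_m$ with the span of $1,\cos\theta,\dots,\cos m\theta$. For an integer $m\ge1$ put
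$$
\rho_m(\theta)=\Delta_{m^2}(x(\theta))=\max\Big\{\frac{|\sin\theta|}{2m},\ \frac1{m^2}\Big\}.
$$
The function $\rho_m$ is $(1/m)$-Lipschitz and is at least $m^{-2}$. Hence, for all real $\theta$ and $t$,
$$
(1+|t|)^{-1}\rho_m(\theta)\le\rho_m(\theta+t/m)\le(1+|t|)\,\rho_m(\theta). \tag{4}
$$
Since $x'(\theta)=\frac12\sin\theta$ and $|x''|\le\frac12$, we also have
$$
|x(\theta+t/m)-x(\theta)|\le(|t|+t^2)\,\rho_m(\theta). \tag{5}
$$

Fix a real, even Schwartz function $\phi$ whose Fourier transform $\hat\phi(\xi)=\int\phi(t)e^{-i\xi t}\,dt$ equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For a continuous, even, $2\pi$-periodic function $u$, define
$$
S_mu(\theta)=\int_{\mathbb R}u(\theta+t/m)\,\phi(t)\,dt .
$$
This operator multiplies the $k$th Fourier coefficient of $u$ by $\hat\phi(k/m)$. Thus
$$
S_mu\in\Pi_{2m},\qquad\text{and}\qquad S_mu=u\ \text{ if }u\in\Pi_m. \tag{6}
$$

**Lemma 2.** *For every $\alpha>0$ and $M\ge1$ there is $A=A(\alpha,M)$ with the following property. If $P\in\Pi_m$ and $M^{-1}\rho_m^\alpha\le P\le M\rho_m^\alpha$, then $P\in\mathcal B_n^+$ for all $n\ge Am^2$.*

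*Proof.* Let $K_n(t)=\kappa_n\cos^{2n}(t/2)$, with $\kappa_n$ chosen so that $\int_{-\pi}^\pi K_n=1$. For $u\in\Pi_m$ put
$$
V_nu(\theta)=\int_{-\pi}^{\pi}u(t)K_n(\theta-t)\,dt=\int_{-\pi}^{\pi}u(\theta+t)K_n(t)\,dt .
$$
Convolution with an even kernel multiplies each $\cos k\theta$ by a scalar, so $V_n$ maps $\Pi_m$ into itself.

*Step 1: if $u\ge0$, then $V_nu\in\mathcal B_n^+$.* Expand
$$
\cos^{2n}\tfrac{\theta-t}2=\big(\sin\tfrac\theta2\sin\tfrac t2+\cos\tfrac\theta2\cos\tfrac t2\big)^{2n}
$$
by the binomial theorem. Since $u$ is even, the terms with an odd power of $\sin\frac t2$ integrate to zero. What remains is
$$
V_nu=\kappa_n\sum_{k=0}^n\binom{2n}{2k}\Big(\int_{-\pi}^{\pi}u(t)\sin^{2k}\tfrac t2\,\cos^{2n-2k}\tfrac t2\,dt\Big)\,x^k(1-x)^{n-k}, \tag{7}
$$
and these coefficients are nonnegative.

*Step 2: $V_n$ is close to the identity on $\Pi_m$.* Give $\Pi_m$ the norm $\|u\|=\max|u|/\rho_m^\alpha$. The constants in this step depend only on $\alpha$. Differentiate $u=S_mu$, integrate by parts, and use (4):
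$$
|\partial_\theta u(\theta)|=m\,\Big|\int_{\mathbb R}u(\theta+t/m)\,\phi'(t)\,dt\Big|\lesssim m\,\|u\|\,\rho_m(\theta)^\alpha. \tag{8}
$$
By the mean value theorem and (4) again,
$$
|u(\theta+t)-u(\theta)|\lesssim m|t|\,(1+m|t|)^\alpha\,\|u\|\,\rho_m(\theta)^\alpha. \tag{9}
$$
For $|t|\le\pi$ we have $1-nt^2/4\le\cos^{2n}(t/2)\le e^{-nt^2/4}$. Integrating the lower bound over $|t|\le n^{-1/2}$ gives $\kappa_n\le\sqrt n$, so $K_n(t)\le\sqrt n\,e^{-nt^2/4}$. Integrate (9) against $K_n$ and substitute $t=s/\sqrt n$. For $n\ge m^2$ this gives
$$
\|V_nu-u\|\lesssim\frac m{\sqrt n}\,\|u\|\int_{\mathbb R}|s|(1+|s|)^\alpha e^{-s^2/4}\,ds\lesssim\frac m{\sqrt n}\,\|u\| .
$$

*Step 3: inversion.* Let $\varepsilon=1/(1+M^2)$. By Step 2 there is $A=A(\alpha,M)$ such that $I-V_n$ has norm at most $\varepsilon$ on $\Pi_m$ whenever $n\ge Am^2$. Then $u=\sum_{i\ge0}(I-V_n)^iP$ satisfies $V_nu=P$, and
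$$
\|u-P\|\le\frac{\varepsilon}{1-\varepsilon}\,\|P\|\le\frac1M .
$$
Hence $u\ge P-M^{-1}\rho_m^\alpha\ge0$. By Step 1, $P=V_nu\in\mathcal B_n^+$. ∎

## 4. Smoothness implies simulation: (a)⇒(c)

**Lemma 3.** *If $f\in C^\alpha[0,1]$ and $m>\alpha+1$, then $|S_mf-f|\lesssim\rho_m^\alpha$.*

*Proof.* Fix $\theta$, and let $T\in\Pi_r$ be the Taylor polynomial of $f$ at $x=x(\theta)$. Then $|f(y)-T(y)|\lesssim|y-x|^\alpha$ for $y\in[0,1]$. Since $S_mT=T$ and $T(x)=f(x)$, inequality (5) gives
$$
|(S_mf-f)(\theta)|=|S_m(f-T)(\theta)|\lesssim\rho_m(\theta)^\alpha\int_{\mathbb R}(|t|+t^2)^\alpha|\phi(t)|\,dt\lesssim\rho_m(\theta)^\alpha.\qquad∎
$$

*Proof of (a)⇒(c).* We first make the approximation one-sided. Put
$$
W_m(\theta)=\int_{\mathbb R}\rho_m(\theta+t/m)^\alpha\,\phi(t)^2\,dt .
$$
The Fourier transform of $\phi^2$ vanishes outside $[-4,4]$, so $W_m\in\Pi_{4m}$. By (4), $W_m\asymp\rho_m^\alpha$. With a large constant $D$, define
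$$
L_m=S_mf-DW_m,\qquad U_m=S_mf+DW_m\qquad(m>\alpha+1),
$$
and put $L_m=0$, $U_m=1$ for $1\le m\le\alpha+1$. Then $L_m,U_m\in\Pi_{4m}$, and there are constants $c_1,c_2>0$ such that for all $m\ge1$,
$$
c_1\rho_m^\alpha\le f-L_m\le c_2\rho_m^\alpha,\qquad c_1\rho_m^\alpha\le U_m-f\le c_2\rho_m^\alpha. \tag{10}
$$
For $m>\alpha+1$ this follows from Lemma 3, once $D$ is large enough. For the finitely many other $m$ it holds because the continuous function $f$ is bounded away from $0$ and $1$.

Fix an integer $b\ge2$ with $c_2b^{-\alpha}\le c_1/2$, and consider the three polynomials
$$
L_{bm}-L_m,\qquad U_m-U_{bm},\qquad U_{bm}-L_{bm}. \tag{11}
$$
By (3), $\rho_{bm}\le\rho_m/b$. So (10) shows that the first two lie between $\frac12c_1\rho_m^\alpha$ and $c_2\rho_m^\alpha$, and that the third is $\asymp\rho_{bm}^\alpha$. By (3) again, all three are $\asymp\rho_{4bm}^\alpha$, and all three have degree at most $4bm$. Lemma 2 therefore gives a positive integer $B$, independent of $m$, such that they all lie in $\mathcal B^+_{Bm^2}$.

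Now set $(g_n,h_n)=(L_1,U_1)=(0,1)$ for $n<B$, and
$$
(g_n,h_n)=(L_{bm},U_{bm})\qquad\text{for }Bm^2\le n<B(bm)^2,\quad m=1,b,b^2,\dots
$$
Each polynomial in (1) is $0$, or $1$, or one of the polynomials (11) with $Bm^2\le n$. So (1) holds. Condition (2) is trivial for $n<B$. For $n\ge B$ it follows from (10) and (3), since $n\asymp m^2$. ∎

## 5. Simulation implies smoothness: (d)⇒(a)

From now on, derivatives are taken with respect to $x$.

**Lemma 4.** *If $G\in\mathcal B_n^+$ and $G\le\Delta_n^\alpha$ on $[0,1]$, then $|G^{(i)}|\le e^2\,2^\alpha\,i!\,\Delta_n^{\alpha-i}$ on $[0,1]$ for every $i\ge0$.*

*Proof.* Fix $x\in[0,1]$, put $\delta=\Delta_n(x)$, and let $z\in\mathbb C$ satisfy $|z-x|=\delta$. Put $\sigma=|z|+|1-z|\ge1$ and $y=|z|/\sigma\in[0,1]$. Since the coefficients $c_k$ of $G$ are nonnegative,
$$
|G(z)|\le\sum_kc_k|z|^k|1-z|^{n-k}=\sigma^nG(y)\le\sigma^n\Delta_n(y)^\alpha .
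$$
We have $\Delta_n(y)\le2\delta$, because $1/n\le\delta$ and
$$
y(1-y)\le(x+\delta)(1-x+\delta)=x(1-x)+\delta+\delta^2\le3n\delta^2 .
$$
We also have $\sigma\le1+2/n$. If $\delta=1/n$, this is the triangle inequality. Otherwise $\delta^2=x(1-x)/n$, and adding the inequalities
$$
|z|\le\frac{|z|^2+x^2}{2x}=\operatorname{Re}z+\frac{\delta^2}{2x},\qquad |1-z|\le\operatorname{Re}(1-z)+\frac{\delta^2}{2(1-x)}
$$
gives $\sigma\le1+1/(2n)$.

Thus $|G|\le e^2(2\delta)^\alpha$ on the circle $|z-x|=\delta$, and Cauchy's estimate finishes the proof. ∎

*Proof of (d)⇒(a).* Put $d_j=\Delta_{4^j}$, so that $d_0=1$ and $d_{j+1}\le d_j/2$. Group the series as $f=\sum_{j\ge0}G_j$, where $G_j=\sum_{4^{j-1}<n\le4^j}F_n\in\mathcal B_{4^j}^+$. We have $G_0\le1$, and $G_j\lesssim d_{j-1}^\alpha\lesssim d_j^\alpha$ for $j\ge1$. By Lemma 4,
$$
|G_j^{(i)}|\lesssim d_j^{\alpha-i}\qquad(0\le i\le r+2). \tag{12}
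$$
Since $d_j\le2^{-j}$, the series can be differentiated term by term $r$ times, and $f^{(r)}$ is continuous.

Let $E=[x,x+\eta]\subset[0,1]$ with $\eta>0$, and let $J$ be the least index with $\min_Ed_J\le\eta$. Each $\Delta_n$ is $1$-Lipschitz: where $\Delta_n>1/n$ its derivative is $(1-2x)/(2n\Delta_n)$, and elsewhere it is constant. Hence $d_J\le2\eta$ on $E$. Since $d_{j+1}\le d_j/2$, on all of $E$ we have
$$
d_j\ge2^{J-j-1}\eta\quad(j<J),\qquad d_j\le2^{J-j+1}\eta\quad(j\ge J). \tag{13}
$$
Put $\beta=\alpha-r\in(0,1)$. By the mean value theorem, (12) and (13),
$$
\begin{aligned}
|f^{(r)}(x+\eta)-f^{(r)}(x)|
&\le\eta\sum_{j<J}\max_E|G_j^{(r+1)}|+2\sum_{j\ge J}\max_E|G_j^{(r)}|\\
&\lesssim\eta\sum_{j<J}(2^{J-j}\eta)^{\beta-1}+\sum_{j\ge J}(2^{J-j}\eta)^\beta\ \lesssim\ \eta^\beta .
\end{aligned}
$$
So $f\in C^\alpha[0,1]$. This completes the proof of Theorem 1. ∎

## 6. Integer exponents

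Let $\alpha$ be a positive integer, so that $r=\alpha-1$. Write
$$
D_\eta^sf(y)=\sum_{i=0}^s(-1)^{s-i}\binom si f(y+i\eta).
$$
The *Zygmund class* $C^{\alpha*}[0,1]$ consists of the $r$ times continuously differentiable functions $f$ such that $|D_\eta^2f^{(r)}(y)|\le C|\eta|$ whenever $y,\,y+2\eta\in[0,1]$.

**Theorem 5.** *For a positive integer $\alpha$, Theorem 1 holds with $C^{\alpha*}[0,1]$ in place of $C^\alpha[0,1]$.*

The implications from (a) to (b) and (c) are the conjecture in [5, Section 7]. As in Theorem 1, the integrality condition there must be read as (ii′): integer coefficients would force $g_n(0)=0$ and $h_n(0)=1$.

*Proof.* Only Lemma 3 and the last display of Section 5 need to be changed.

*The last display of Section 5.* Use a second difference, as in [5]. By (12) and (13),
$$
\begin{aligned}
|D_{\eta/2}^2f^{(r)}(x)|
&\le\eta^2\sum_{j<J}\max_E|G_j^{(r+2)}|+4\sum_{j\ge J}\max_E|G_j^{(r)}|\\
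&\lesssim\eta^2\sum_{j<J}(2^{J-j}\eta)^{-1}+\sum_{j\ge J}2^{J-j}\eta\ \lesssim\ \eta .
\end{aligned}
$$

*Lemma 3 for $f\in C^{\alpha*}[0,1]$.* This case of Timan's estimate is due to Dzyadyk and Freud. We prove it by first smoothing $f$ with a Steklov mean (compare [10]).

Put $s=\alpha+1=r+2$. The difference $D_\eta^sf$ is an $r$-fold integral of $D^2_\eta f^{(r)}$ over intervals of length $|\eta|$. Hence
$$
|D_\eta^sf(y)|\lesssim|\eta|^\alpha\qquad\text{whenever }y,\ y+s\eta\in[0,1]. \tag{14}
$$
Fix $\theta$ and $m>s$, and put $x=x(\theta)$ and $\delta=\rho_m(\theta)<1/s$. Let $Z$ be the average of $s$ independent uniform random variables on $[0,1]$. For $y\in[0,1]$ define
$$
H_i(y)=\mathbb E\,f\big((1-i\delta)y+i\delta Z\big),\qquad H=\sum_{i=1}^s(-1)^{i+1}\binom siH_i .
$$
All arguments of $f$ here lie in $[0,1]$. By the definition of $D^s$,
$$
f(y)-H(y)=(-1)^s\,\mathbb E\,D^s_{\delta(Z-y)}f(y).
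$$
Differentiating an average over an interval gives a difference quotient. Doing this $s$ times yields
$$
H_i^{(s)}(y)=(1-i\delta)^s\,(i\delta/s)^{-s}\,(D^s_{i\delta/s}f)\big((1-i\delta)y\big).
$$
So (14) gives $|f-H|\lesssim\delta^\alpha$ and $|H^{(s)}|\lesssim\delta^{-1}$.

Let $T\in\Pi_\alpha$ be the Taylor polynomial of $H$ at $x$. Then
$$
|f(y)-T(y)|\lesssim\delta^\alpha+\delta^{-1}|y-x|^{\alpha+1}\qquad(0\le y\le1).
$$
Since $S_mT=T$, inequality (5) gives
$$
|(S_mf-f)(\theta)|\le|S_m(f-T)(\theta)|+|f(x)-T(x)|\lesssim\delta^\alpha=\rho_m(\theta)^\alpha .
$$
This is the conclusion of Lemma 3. The rest of the proof of Theorem 1 is unchanged. ∎
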